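\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathfrak M}
\newcommand{\X}{\mathcal X}

\title{The Whitehead problem for toral relatively hyperbolic groups via nonstandard shortening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

Let $G$ be a finitely generated group. Two tuples $u=(u_1,\ldots ,u_n)$ and $v=(v_1,\ldots ,v_n)$ of its elements are
\emph{automorphic} if some $\phi\in Aut(G)$ satisfies $\phi(u)=v$, coordinate by coordinate. The Whitehead Problem
(WhP) for $G$ asks for an algorithm that recognizes automorphic tuples and produces such a $\phi$ when there is one.

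The problem goes back to Whitehead, who settled it for free groups~\cite{W}. Collins and Zieschang carried his method
over to free products~\cite{CZ}, and Levitt and Vogtmann treated surface groups~\cite{LV}. Dahmani and Guirardel
derived the case of hyperbolic groups from their solution of the isomorphism problem~\cite{DGu}.

A finitely generated group is \emph{toral relatively hyperbolic} if it is torsion-free and hyperbolic relative to
finitely many abelian subgroups. These groups form a class $\mathcal G$ that contains the limit groups and the
torsion-free hyperbolic groups. We give a new proof of the following theorem of Kharlampovich and Ventura~\cite{KV}.

\begin{theorem}\label{main}
Every group $G\in\mathcal G$ has solvable WhP.
\end{theorem}

The proof in~\cite{KV} removes free products by~\cite{CZ}, and computes a JSJ decomposition and coset representatives
of the canonical automorphisms using~\cite{DG,GL}. It then runs an induction over the graph of groups, calling on the
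surface algorithm~\cite{LV} and on the solvability of equations~\cite{Dah}. We use none of these results, and no
isomorphism algorithm. Our algorithm searches simultaneously for an automorphism and for a formal proof that there is
none. If there is no such proof, G\"odel's completeness theorem supplies an automorphism in a nonstandard model of
arithmetic. The shortening argument of Rips and Sela~\cite{RS}, adapted to $\mathcal G$ by Groves~\cite{Gro}, then turns
it into a genuine one. As far as we know, this use of shortening is new. Beyond the basic theory of relatively
hyperbolic groups and free products, we quote only two classical facts about $\R$-trees, neither of them algorithmic.
The method gives no complexity bound.

We start with the geometry. Fix $G\in\mathcal G$. It is finitely presented and has solvable word problem, and we may
take its peripheral subgroups $P_i$ to be free abelian of finite rank at least two. Their conjugates, and the
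nontrivial elements of these conjugates, are called \emph{parabolic}. The centralizer of a nontrivial element is
malnormal; it is a parabolic subgroup if the element is parabolic, and is cyclic otherwise (see~\cite{Os}
and~\cite[Section 2]{Gro}). In particular, automorphisms permute the parabolic subgroups.

\begin{definition}[\cite{GM}]
Fix a finite generating set of $G$ containing a basis of each $P_i$, and let $|\cdot|$ be the $\ell^1$-norm of $P_i$ in
this basis. The \emph{cusped space} $X$ is the Cayley graph with a \emph{horoball} attached to each left coset of each
$P_i$. The horoball has vertices $(x,k)$, with $x$ in the coset and $k\geq 0$, where $(x,0)=x$. Edges join $(x,k)$ to
$(x,k+1)$, and also to $(y,k)$ when $0<|x^{-1}y|\leq 2^k$. The \emph{depth} of $(x,k)$ is $k$, and elements of $G$ have
depth zero. We write $o$ for the vertex $1$.
\end{definition}

\begin{lemma}\label{geom}
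There is an integer $C$ with the following properties.
\begin{enumerate}
\item[(a)] $X$ is $C$-hyperbolic.
\item[(b)] For vertices $(x,k)$ and $(y,l)$ of one horoball, the distance between them in $X$ differs by at most $C$
from $2\max\{k,l,\log_2|x^{-1}y|\}-k-l$.
\item[(c)] An element $g\neq 1$ is non-parabolic if and only if $d(o,g^{2k}o)>d(o,g^ko)+C$ for some $k\geq 1$.
\item[(d)] Let $r\geq 1$, and let $[x,y]$ be a geodesic of length at least $Cr$ whose vertices have depth at most $r$.
Suppose that $g\neq 1$ and $h$ move $x$ and $y$ by at most $r$. Then $g$ and $h$ commute, $g$ is not parabolic, and for
every integer $t\geq 0$ some power $z$ of $g$ satisfies $|d(q,z^jq)-jt|\leq Cr$ for $q\in\{x,y\}$ and $j=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 3.25]{GM}, $X$ is $\delta$-hyperbolic for some $\delta\geq 1$. Part (b) follows from the shape of
geodesics in a horoball and the convexity of its deep part \cite[Lemmas 3.10 and 3.26]{GM}. The translation length
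$\|g\|=\lim d(o,g^no)/n$ vanishes for parabolic $g$, and is positive for all other $g\neq1$~\cite{Os}. If $\|g\|>0$,
the inequality in (c) holds for large $k$. Conversely, it forces $\|g\|>0$ once $C$ is a large enough multiple of
$\delta$ \cite[Chapter 9]{CDP}.

For (d) we recall two standard estimates, in which $\kappa$ is a universal constant (see~\cite{CDP,Pa}). First, let
$f,f'$ move $x$ and $y$ by at most $R$, and let $w\in[x,y]$ be at distance at least $\kappa(R+\delta)$ from both ends.
Near $w$ they act as translations along $[x,y]$, up to errors $O(\delta)$, so that
$$
d(w,fw)\leq\|f\|+\kappa\delta\qquad\text{and}\qquad d(w,[f,f']w)\leq\kappa\delta .
$$
Second, if $\|g\|>0$ and $L$ is a geodesic between the fixed points of $g$ at infinity, then
$$
n\|g\|\leq d(q,g^nq)\leq n\|g\|+2d(q,L)+\kappa\delta
$$
for all $q$ and all $n\geq0$, and $d(q,L)\leq d(q,g^nq)$ as soon as $n\|g\|\geq\kappa\delta$.

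Let $N$ be the number of elements of $G$ that move $o$ by at most $\kappa\delta+1$. A subsegment of $[x,y]$ of length
$l$ that avoids depth zero lies in one horoball, so (b) gives $l\leq 2r+2\log_2l+O(1)$, that is, $l=O(r)$. Hence, for
large $C$, some vertex $w\in[x,y]$ of depth zero is at distance at least $\kappa(Nr+\delta)$ from both ends. We apply
the first estimate to $g^0,\ldots ,g^N$ and $h$. The $N+1$ powers cannot all move $w$ by at most $\kappa\delta+1$, so
$\|g\|>1/N$, and $g$ is not parabolic. Two of the commutators $[g^j,h]$ must coincide, so $h$ commutes with a nontrivial
power of $g$, and therefore with $g$. Finally, the second estimate gives $d(q,L)=O(N\delta r)$ for $q\in\{x,y\}$, and
we take $z=g^n$ with $\bigl|n\|g\|-t\bigr|\leq\|g\|\leq r$.
\end{proof}

Here are the two facts about $\R$-trees. The first is the structure theorem of Rips and Sela, in the relative form
proved by Guirardel. We have cut the simplicial pieces into their edges.

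\begin{proposition}[{\cite[Theorem 5.1]{Gui}}]\label{rips}
Let a finitely generated torsion-free group $H$ act minimally, with trivial arc stabilizers, on an $\R$-tree $T$ that
is not a point. Suppose that some subgroup fixes a point of $T$ and lies in no proper free factor of $H$. Then $T$ has
an $H$-invariant family of closed nondegenerate subtrees, called \emph{pieces}, such that two pieces share at most one
point and every arc is covered by finitely many pieces. Each piece is an arc, a line, or of \emph{surface type}: its
stabilizer is the fundamental group of a compact surface, and the piece is the tree dual to an arational measured
foliation on this surface.
\end{proposition}

\begin{proposition}[{\cite[Section 5]{RS}; see also \cite[Section 4]{WR}}]\label{surf}
Let $Y$ be a piece of surface type with stabilizer $A$. For every finite $F\subset A$ and $\varepsilon>0$ there are
$y_0\in Y$ and $\beta\in Aut(A)$ such that $d(y_0,\beta(f)y_0)<\varepsilon$ for all $f\in F$, and $\beta$ agrees with an
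inner automorphism of $A$ on each boundary subgroup, that is, on each nontrivial point stabilizer.
\end{proposition}

We code words, vertices and finite paths by natural numbers, and an endomorphism by the images of the generators.
Statements about $G$ and $X$ then become sentences of arithmetic.

\begin{definition}
Let $\Theta$ be first-order Peano arithmetic together with finitely many true sentences, which express the following:
the correctness of a fixed algorithm for the word problem in a fixed finite presentation of $G$; the facts recalled
above about the $P_i$, their bases and centralizers; and Lemma~\ref{geom} for a fixed value of $C$.

In a model $\M$ of $\Theta$, the definitions of $\Z$, $G$ and $X$ yield objects $\Z^*$, $G^*$ and $X^*$. Objects coded
in $\M$ are \emph{internal}, and those coded by ordinary natural numbers are \emph{standard}. For an abelian subgroup
$A\leqslant G$, we write $A^*$ for the group of products of $\Z^*$-powers of the elements of a basis of $A$.
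\end{definition}

Since $G$ and the balls of $X$ are computable, $G$ is a subgroup of $G^*$, and a ball of standard radius about $o$ is
the same in $X^*$ as in $X$. By Lemma~\ref{geom}(c), an element of $G$ is therefore parabolic in $G^*$ exactly when it
is parabolic in $G$. Since $G$ is finitely presented, every homomorphism $G\to G^*$ extends to a unique internal
endomorphism of $G^*$. Apart from the listed axioms, we use in $\M$ only the least number principle and elementary
properties of words, paths and integer matrices, all provable in Peano arithmetic.

We can now describe the algorithm. Given $u$ and $v$, run two searches in parallel. The first looks for two mutually
inverse endomorphisms of $G$, one of which takes $u$ to $v$. The second looks for a proof from $\Theta$ that $u$ and $v$
are not automorphic. The axioms of $\Theta$ are true, so a search that stops gives the right answer. Suppose that the
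second search never stops. By the completeness theorem, $\Theta$ has a model $\M$ in which an internal automorphism
takes $u$ to $v$. We may take $\M$ to be $\aleph_1$-saturated, and we fix it from now on. We must show that the first
search stops.

Call a free factor $H$ of $G$ \emph{minimal for $u$} if it contains $u$ and none of its proper free factors does. Such
factors exist by Grushko's theorem. Proposition~\ref{short} below states that an internal automorphism between two
standard tuples can be chosen to map a given minimal factor of the first tuple into $G$.

Granting this, let $H$ be minimal for $u$, and choose an internal automorphism $\phi$ with $\phi(u)=v$ and
$W=\phi(H)\leqslant G$. Let $w$ be a tuple generating $H$, and let $H'$ be minimal for the standard tuple $\phi(w)$.
Since $\phi^{-1}$ takes $\phi(w)$ to $w$, a second application gives an internal automorphism $\psi$ with
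$\psi\phi(w)=w$ and $\psi(H')\leqslant G$. The subgroup $\psi(H')$ contains $H$, so by Kurosh's theorem $H$ is a free
factor of it. Pulling back by $\psi$, we see that $W$ is a free factor of $H'$, and hence of $G$. Write $G=H*B=W*B'$. As
$H\cong W$, uniqueness of the Grushko decomposition gives $B\cong B'$. Thus $\phi|_H$ extends to an automorphism of $G$
taking $u$ to $v$, and the first search stops. It remains only to prove Proposition~\ref{short}.

\begin{remark}
The algorithm is also uniform in $G$. The subgroups $P_i$, a solution of the word problem and $\delta$ can be computed
from a finite presentation \cite[Section 2]{DG2}, and the proof of Lemma~\ref{geom} computes $C$ from them.
\end{remark}

All the automorphisms we need come from one construction, which combines an automorphism of a vertex group with twists
along the adjacent edges. Let a free factor $H$ of $G$ act on a simplicial tree $\Lambda$, preserving its two-colouring.
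Let $\bar o$ and $p$ be vertices of opposite colours, and let $A$ be the stabilizer of $p$. Let $\beta$ be an
automorphism of a group $\hat A$, where either $\hat A=A$, or $A$ is abelian, $\hat A=A^*$ and $\beta$ is internal. Let
$\zeta$ assign an element of $\hat A$ to each edge $e$ at $p$, in such a way that
\begin{equation}\label{zeta}
\zeta(ae)=\beta(a)\,\zeta(e)\,a^{-1}\qquad (a\in A).
\end{equation}
To obtain such a function, it suffices to choose $\zeta(e)$ for one edge $e$ in each $A$-orbit, so that $\beta$ is
conjugation by $\zeta(e)$ on the stabilizer of $e$. When a path passes through a vertex $gp$, arriving along $ge$ and
leaving along $ge'$, we give this passage the \emph{label} $g\,\zeta(e)^{-1}\zeta(e')\,g^{-1}$. By (\ref{zeta}), the
label does not depend on the choice of $g$.

\begin{lemma}\label{twist}
There is an internal automorphism $\alpha$ of $G^*$ such that $\alpha(h)=c_1\cdots c_nh$ for every $h\in H$, where
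$c_1,\ldots ,c_n$ are the labels along the geodesic from $\bar o$ to $h\bar o$.
\end{lemma}

\begin{proof}
For a path with endpoints outside $Hp$, the product of the labels is unchanged by removing a backtrack. Translating the
path by $h$ conjugates this product by $h$. So the formula defines a homomorphism $H\to G^*$. Extending it by the
identity on a free complement of $H$, we get an internal endomorphism $\alpha$.

Suppose that the geodesic from $\bar o$ to $gp$ ends with the edge $ge$, and let $\gamma$ be the product of its labels
before $gp$. For $a\in A$, follow this geodesic and then, backwards, its translate by $gag^{-1}$. Using (\ref{zeta}) we
find
$$
\alpha(gag^{-1})=\gamma g\,\zeta(e)^{-1}\beta(a)\,\zeta(e)\,g^{-1}\gamma^{-1}.
$$
If $\hat A=A^*$, both sides are internal homomorphisms in $a$, so the formula holds on all of $\hat A$.

The pair $\beta^{-1}$, $\zeta'=\beta^{-1}(\zeta^{-1})$ also satisfies (\ref{zeta}). Let $c_i'$ be its labels and
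$\alpha'$ its endomorphism, and put $\gamma_i=c_1\cdots c_i$. The formula above gives
$\alpha(c_i')=\gamma_{i-1}c_i^{-1}\gamma_{i-1}^{-1}=\gamma_{i-1}\gamma_i^{-1}$. Hence
$\alpha\alpha'(h)=\gamma_n^{-1}\alpha(h)=h$, and $\alpha\alpha'$ is the identity. By symmetry, so is $\alpha'\alpha$.
\end{proof}

\begin{proposition}\label{short}
Let $u$ and $v$ be tuples in $G$, and let $H$ be minimal for $u$. If some internal automorphism of $G^*$ takes $u$ to
$v$, then there is one that, in addition, maps $H$ into $G$.
\end{proposition}

\begin{proof}
Let $S$ be a finite generating set of $H$. Among the internal automorphisms taking $u$ to $v$, choose $\phi$ minimizing
$$
\lambda=\sum_{s\in S}d(o,\phi(s)o).
$$
If $\lambda$ is standard, then $\phi(S)\subset G$ and we are done. We suppose that it is not, and derive a
contradiction. Note that then $H\neq1$, so the subgroup $U$ generated by $u$ is nontrivial.

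Let $G^*$ act on $X^*$ \emph{through $\phi$}. Keep the vertices whose distance from $o$ is at most a standard multiple
of $\lambda$. Replace distances and depths by the standard parts of their quotients by $\lambda$, and identify points at
distance zero. By saturation, internal geodesics project onto geodesics, so by Lemma~\ref{geom}(a) the result is an
$\R$-tree $\X$. Every element of $G^*$ that moves $o$ by at most a standard multiple of $\lambda$ acts on $\X$ as a
depth-preserving isometry. In particular $H$ acts, and $U$ fixes $o$ because $v$ is standard. Let $K$ be the union of the
segments $[o,so]$, $s\in S$, whose lengths add up to $1$. The subtree spanned by $Ho$ is $T=HK$, and each of its arcs is
covered by finitely many translates of $K$.

In each of three cases we cut $T$ up to get a tree $\Lambda$, with a vertex $\bar o$ fixed by $U$, and apply
Lemma~\ref{twist}. Two observations are common to all cases.
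\begin{enumerate}
\item[(i)] An edge of $\Lambda$ separating two vertices of $H\bar o$ has nontrivial stabilizer. Otherwise, collapsing
the edges outside its orbit would place $U$ in a proper free factor of $H$.
\item[(ii)] Suppose that, for each $s\in S$, the labels $c_1,\ldots ,c_n$ of $s$ act on $\X$ and correspond to
successive non-overlapping subsegments $[y_i,y_i']$ of $[o,so]$ with $d(y_i,c_iy_i')<d(y_i,y_i')$. Suppose also that at
least one label occurs. By the triangle inequality,
$$
d(o,\alpha(s)o)\leq d(o,y_1)+d(y_1,c_1y_1')+d(y_1',y_2)+\cdots +d(y_n,c_ny_n')+d(y_n',so),
$$
so $\sum_{s}d(o,\alpha(s)o)<1$. Since $\alpha$ fixes $u$, the automorphism $\phi\alpha$ contradicts the choice of
$\phi$.
\end{enumerate}
In the first two cases, $p$ will be a point of $T$ whose orbit misses $o$ and meets $K$ in a finite set. The vertices of
$\Lambda$ are then the points of $Hp$ and the components of $T\setminus Hp$, joined when adjacent, and $\bar o$ is the
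component of $o$. The edges at $p$ are the directions of $T$ at $p$. Some label occurs because $T=HK$.

\medskip
\emph{Case 1: $T$ has points of positive depth.} Let $p\in K$ be a point of $T$ of maximal depth $m$, represented by a
vertex $(x,k)$ of a horoball. The stabilizer $P$ of this horoball is a parabolic subgroup of $G^*$. For $a\in P$, let
$\nu(a)\in[0,\infty]$ be the standard part of $\lambda^{-1}\log_2|x^{-1}\phi(a)x|$, with $\nu(1)=0$. Then
$\nu(ab)\leq\max\{\nu(a),\nu(b)\}$, and $\nu(a^j)=\nu(a)$ for standard $j\neq0$.

Let $p_t$ be the point of depth $t$ on the vertical ray through $p=p_m$. Every point at distance less than $m$ from $p$
has the form $ap_t$ with $a\in P$, and Lemma~\ref{geom}(b) gives
\begin{equation}\label{horo}
d(p_{t'},ap_t)=2\max\{t,t',\nu(a)\}-t-t'.
\end{equation}
So the segment $[p,ap_t]$ passes through $p_M$, where $M=\max\{m,t,\nu(a)\}$. If $ap_t\in T$, then $M=m$ by the choice
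of $p$; thus $a$ fixes $p$ and $d(p,ap_t)=m-t$. This has three consequences. First, distinct points of $Hp$ are at least
$m$ apart, so $\Lambda$ is defined. Second, the stabilizer of $p$ in $H$ is $A=H\cap P$. Third, if $e_0$ is the
direction of $\X$ at $p$ towards $p_0$, then every direction of $T$ at $p$ is $ae_0$ for some $a\in P$ fixing $p$. By
(\ref{horo}), each of these directions has stabilizer $\{\nu<m\}$ in $P$.

By (i), there is a nontrivial $a\in A$. It is parabolic in $G^*$, hence in $G$. Its centralizer $Q$ in $G$ is a
parabolic subgroup, and lies in $H$ because free factors are malnormal. Both $Q^*$ and $P$ are the centralizer of $a$ in
$G^*$. Therefore $A=Q$ and $A^*=P$. The subgroup $A_0=\{a\in A:\nu(a)<m\}$ is closed under taking roots, so a basis of
it is part of a basis of $A$.

In $\Z^n$, a part of a basis with norms at most $R\geq1$ can be completed to a basis with norms at most $nR$. Indeed,
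complete it by unit vectors to a basis $b_1,\ldots ,b_n$ of $\mathbb Q^n$, and in place of each added $b_i$ take a
lattice vector $\sum_{l\leq i}t_lb_l$ with $0\leq t_l\leq1$ and with $t_i>0$ as small as possible. We apply this in $P$,
with the norm that defines $\nu$. It gives an internal automorphism $\beta$ of $P$ that fixes $A_0$ pointwise and
satisfies $\nu(\beta(a))<m$ for all $a\in A$.

For one direction $e$ in each $A$-orbit, choose $\zeta(e)\in P$ fixing $p$ and taking $e$ to $e_0$, and extend $\zeta$
by (\ref{zeta}). Since $\beta(A)$ fixes $e_0$, we have $\zeta(e)e=e_0$ for every $e$. So the label $c$ of a passage
fixes the point passed through, and turns the outgoing direction into the incoming one. If $y$ and $y'$ lie at the same
small distance before and after that point, then $cy'=y$, and (ii) applies.

\medskip
\emph{Case 2: all of $T$ has depth zero, and some nontrivial $g\in H$ fixes an arc $I\subset T$.} Every arc of $T$ is
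the image of an internal geodesic. Lemma~\ref{geom}(d) applies to this geodesic and to any two elements of $H$ fixing
the arc, with $r/\lambda$ infinitesimal. Hence arc stabilizers are abelian, and $g$ is not parabolic, so its centralizer
$A$ in $H$ is cyclic. Moreover, for every real $t>0$ there is $z\in A^*$ with $d(q,zq)=t$ and $d(q,z^2q)=2t$ at both
ends $q$ of $I$. This means that $z$ translates by $t$ along an axis containing $I$. The elements of $A$ commute with
$z$, so they act on this axis by translations. Each has a nonzero power in $\langle g\rangle$, so they all fix $I$.
Conversely, if $h\in H$ and $hI\cap I$ is an arc, then $hgh^{-1}$ commutes with $g$, and $h\in A$ by malnormality.

Thus the arcs $hI$, for $h\in H/A$, pairwise share at most one point, and the lengths of the sets $I\cap h^{-1}K$ have a
finite sum. It follows that $Hp\cap K$ is finite for almost every $p\in I$. Choose such a $p$ in the interior of $I$,
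avoiding $Ho$ and the countably many branch points of $T$. Its stabilizer is $A$, and there are two directions $e,e'$ at
$p$.

For each passage of a segment $[o,so]$ through a point $hp$, let $y$ and $y'$ lie at distance $\varepsilon$ before and
after it. For small $\varepsilon$, the subsegments $[y,y']$ of $[o,so]$ are disjoint, and each lies in the corresponding
$hI$. Take $z\in A^*$ translating by $2\varepsilon$ in the direction $e$, and put $\beta=\mathrm{id}$, $\zeta(e)=1$ and
$\zeta(e')=z$. Again $cy'=y$ for every label $c$, and (ii) applies.

\medskip
\emph{Case 3: all arc stabilizers of $T$ are trivial.} A nontrivial element $h\in U$ has $o$ as its only fixed point, so
$o$ is the midpoint of every segment $[q,hq]$. Hence every invariant subtree contains $o$, the action on $T$ is minimal,
and Proposition~\ref{rips} applies. Mark the points of $Ho$ and the points that lie in two pieces. Let $\Lambda$ be the
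tree whose vertices are the pieces and the marked points, each marked point being joined to the pieces containing it
(see \cite[Section 1.3]{Gui}), and let $\bar o=o$.

Like $T$, the tree $\Lambda$ is spanned by $Ho$. By (i), each marked point of a piece is fixed by a nontrivial element
preserving that piece. The piece cannot be an arc or a line, since the square of this element would then fix an arc. So
every piece has surface type. Let $p$ be a piece $Y$, with stabilizer $A$. The edges at $p$ correspond to the marked
points of $Y$.

The segments $[o,so]$ cross translates of $Y$ in finitely many subsegments $[y,y']=g[q,q']$, with $q,q'\in Y$ marked,
and there is at least one crossing. Let $\varepsilon>0$ be smaller than all their lengths. Let $F$ contain, for each
marked point $q$ that occurs, a nontrivial element $f_q\in A$ fixing $q$. Take $y_0$ and $\beta$ from
Proposition~\ref{surf}; then a function $\zeta$ satisfying (\ref{zeta}) exists. We have
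$\beta(f_q)=\zeta(q)f_q\zeta(q)^{-1}$, so $\zeta(q)q$ is the only fixed point of $\beta(f_q)$. It is therefore the
midpoint of $[y_0,\beta(f_q)y_0]$, and lies within $\varepsilon/2$ of $y_0$. Consequently the label $c$ of $[y,y']$
satisfies
$$
d(y,cy')=d(\zeta(q)q,\zeta(q')q')<\varepsilon<d(y,y'),
$$
and (ii) applies.

\medskip
Each case is contradictory, so $\lambda$ is standard. This establishes the proposition, and with it Theorem~\ref{main}.
\end{proof}

\section*{Acknowledgements}
Several ideas used above are borrowed. The limiting tree is that of Bestvina~\cite{Be} and Paulin~\cite{Pa}, described
in the nonstandard manner of van den Dries and Wilkie~\cite{DW}. The commutator argument in Lemma~\ref{geom} is
Paulin's, and Belegradek and Szczepa\'nski used it in the presence of horoballs~\cite{BS}. Cases 2 and 3 follow the
discrete and surface cases of~\cite{RS}, and Case 1 is a counterpart of the treatment of flats in~\cite{Gro}. Obtaining
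bounds and algorithms from nonstandard models is an old method in commutative algebra, going back to A.~Robinson;
see~\cite{DS}. Groups defined over nonstandard arithmetic are studied for other purposes in~\cite{MN}.

\end{document}
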